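\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title[Collective modes]{Collective modes of the SYK spectrum\\ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigenvalue density of the Gaussian SYK model has a complete asymptotic expansion, each order of which depends on finitely many rotation invariants of the couplings, and we find the joint limit law of these invariants. This establishes, for fixed interaction order $q$ and smooth test functions, a picture proposed by Berkooz, Brukner, Narovlansky and Raz. When $4$ divides $q$ we also estimate the variance of every collective mode. It has order $n^{-mq/2}$ for the modes $m=2,\dots,5$, but the exponent then grows at a rate bounded independently of $q$.
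\end{abstract}
\maketitle

\section{Introduction}

Let $n$ be even, and let $\psi_1,\dots,\psi_n$ be Hermitian matrices of size $2^{n/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. Fix an even integer $q\ge2$ and put $M=\binom nq$. The Gaussian SYK Hamiltonian \cite{K,MS,SY} is
\begin{equation}\label{model}
H=i^{q/2}M^{-1/2}\sum_{i_1<\dots<i_q}J_{i_1\cdots i_q}\psi_{i_1}\cdots\psi_{i_q},
\end{equation}
with independent standard Gaussian couplings. We write $\tr$ for the normalized trace and
$$\Ln(f)=\tr f(H)$$
for the average of $f$ over the eigenvalues.

The eigenvalue distribution converges to the standard Gaussian measure $\gamma$ \cite{FTW1}. Feng, Tian and Wei \cite{FTW2} proved that $M^{1/2}(\Ln(f)-\e\Ln(f))$ converges in law to $\langle xf'/2,\gamma\rangle\,N(0,2)$. At this order the whole spectrum has one random degree of freedom, a dilation by the norm of $J$.

This paper is about the fluctuations that remain when the dilation is removed. They are far larger than those of the classical ensembles, and they hide the random matrix behavior at long range \cite{AB,AKM}. For $n=32$ and $q=4$, Jia and Verbaarschot \cite{JV} found numerically that they are carried by a few \emph{collective modes}, described by polynomials of degree at most eight. They also computed the covariances of the first six moments. Berkooz, Brukner, Narovlansky and Raz \cite{BBNR} computed the first two orders by diagrammatic methods. They proposed in \cite[\S2]{BBNR} that these begin an asymptotic series for the random density, that each truncation depends on finitely many rotation invariants of $J$, called \emph{fluctuation parameters}, and that the parameters have a joint limit law. To our knowledge, no all-orders statement of this kind has been proved, and the size of the higher modes has not been determined.

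Let $\G_k$ be the set of loopless $q$-regular multigraphs on $\{1,\dots,k\}$. For $\Gamma\in\G_k$ we write $|\Gamma|=k$, and $e_{uv}$ for the number of edges between $u$ and $v$. The set $\G_0$ consists of the empty graph, and $\G_1$ has no elements. The fluctuation parameter $W_\Gamma$ is the contraction of $k$ copies of the antisymmetric tensor $J$ along the edges of $\Gamma$, Wick ordered and normalized to have bounded second moment; see \eqref{W}. If $f(x)=\int e^{itx}\hat f(dt)$ for a complex measure $\hat f$, we put $\|f\|_r=\int(1+|t|)^r|\hat f|(dt)$.

In \S\ref{sexp} we prove the following expansion.

\begin{thm}\label{t1}
There are real polynomials $P_{\Gamma,j}$, $j\geq0$, independent of $n$, with the following property. For every integer $A\ge1$ there are $r$ and $C$ such that, for all large $n$ and all $f$ with $\|f\|_r<\infty$,
$$\Big\|\Ln(f)-\sum_{\Gamma,j:\ q|\Gamma|/4+j<A}n^{-q|\Gamma|/4-j}\,W_\Gamma\int fP_{\Gamma,j}\,d\gamma\Big\|_{L^2}\le C\|f\|_r\,n^{-A}.$$
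For $\Gamma\in\G_k$, the polynomial $P_{\Gamma,0}$ is a multiple of the $k$-th Hermite polynomial.
\end{thm}

\begin{rem}
The empty graph gives the expansion of the mean. The unique graph in $\G_2$ contributes, for $j=0$, the term $q!\,n^{-q}\sum(J_{i_1\cdots i_q}^2-1)\langle xf'/2,\gamma\rangle$. This is the dilation mode of \cite{FTW2}.
\end{rem}

The next theorem gives the joint law of the parameters. For an automorphism $\sigma$ of $\Gamma$, let $\chi(\sigma)$ be the product of $(-1)^{e_{uv}}$ over the pairs $u<v$ with $\sigma(u)>\sigma(v)$.

\begin{thm}\label{t2}
There is a centered Gaussian family $(Z_\Gamma)$, indexed by the connected graphs, such that
$$W_\Gamma\Rightarrow\wick{Z_{\Gamma_1}\cdots Z_{\Gamma_s}}\qquad(n\to\infty)$$
jointly for all $\Gamma$, in law and in all moments. Here $\Gamma_1,\dots,\Gamma_s$ are the components of $\Gamma$, and the colons denote the Wick product. Non-isomorphic connected graphs give independent variables, and
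$$\e Z_\Gamma^2=\Big(\prod_{u<v}e_{uv}!\Big)^{-1}\sum_{\sigma\in\operatorname{Aut}\Gamma}\chi(\sigma).$$
\end{thm}

We turn to the size of the modes. The part of the $m$-th moment of the spectrum that no linear combination of the lower moments accounts for has variance
$$\sigma_m^2(n)=\min\{\var\Ln(P):\ P\text{ a real monic polynomial of degree }m\}.$$
This quantity does not depend on a choice of polynomial basis. The parameters with $m$ vertices first appear in the $m$-th moment, where they contribute a variance of order $n^{-mq/2}$. One might expect this to be the order of $\sigma_m^2$. From $m=6$ on, it is not.

\begin{thm}\label{t3}
Let $4$ divide $q$. Then $\sigma_2^2\asymp n^{-q}$ and $\sigma_3^2\asymp n^{-3q/2}$. For $m\ge4$ put
$$a_m=\begin{cases}2q+m-4,& m\text{ even},\\ 5q/2+m-5,& m\text{ odd}.\end{cases}$$
\begin{enumerate}
\item If $4\le m\le\max(9,q/4+4)$, then $\sigma_m^2\asymp n^{-a_m}$.
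\item For every $m\ge4$ and all large $n$,
$$c\,n^{-\alpha_qm-4q}\le\sigma_m^2\le C\,n^{-a_m},$$
where $\alpha_q=1+(q-2)/\max(4,q/4+1)<\min(5,q/2)$.
\end{enumerate}
The constants depend only on $m$ and $q$.
\end{thm}

For $q=4$, part (1) covers all the modes used in \cite{JV}:
$$\begin{array}{c|cccccccc}
m&2&3&4&5&6&7&8&9\\\hline
\lim\,(-\log\sigma_m^2/\log n)&4&6&8&10&10&12&12&14
\end{array}$$
By part (2), about $A/5$ modes or more have variance above $n^{-A}$ when $A$ is large, whatever the value of $q$. The rule $n^{-mq/2}$ would give only $2A/q$. The reason is that graphs with the same number of vertices deform the spectrum in the same way at leading order, but in different ways at the later orders.

We do not determine the exact exponent for $m$ beyond the range in (1). Our results also do not cover growing $q$, non-Gaussian couplings, or individual eigenvalues.

The proofs start from the Wiener chaos decomposition. Its tail is bounded with the operator $\sum\Psi_R\otimes\bar\Psi_R$, a device used in \cite{FTW2} to count products of Majorana monomials that are scalar. Each chaos is computed by a cluster expansion of the chord diagrams of \cite{ES,BINT}; a cluster expansion for the SYK model at high temperature appears in \cite{Z}. Theorem \ref{t2} follows from a moment computation of a kind familiar for random tensors \cite{BB,KMW}. The main step for Theorem \ref{t3} is a linear independence property of Feynman amplitudes, Lemma \ref{lorder}.

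\section{Preliminary}
\subsection{Notations and basic properties}
Constants $c,C$ may depend on $q$ and on the fixed integers in a statement. They never depend on $n$, which is always assumed large.

Let $I_n$ be the set of $q$-element subsets of $\{1,\dots,n\}$. For $S\in I_n$, let $\psi_S$ be the product of the $\psi_i$, $i\in S$, in increasing order, and let $\Psi_S=i^{q/2}\psi_S$. Then $H=M^{-1/2}\sum_SJ_S\Psi_S$. We use the following standard facts.
\begin{itemize}
\item $\Psi_S$ is Hermitian, $\Psi_S^2=I$, and $\Psi_S\Psi_{S'}=(-1)^{|S\cap S'|}\Psi_{S'}\Psi_S$.
\item $\tr\psi_{i_1}\cdots\psi_{i_{2l}}$ is the sum, over the pairings $\pi$ of the $2l$ positions, of $(-1)^{\operatorname{cr}(\pi)}\prod_{\{a,b\}\in\pi}\delta_{i_ai_b}$. Here $\operatorname{cr}(\pi)$ is the number of crossings.
\item The group $O(n)$ acts on the algebra generated by the $\psi_i$ by automorphisms preserving $\tr$. On the span of the $\psi_S$ this is its action on $\Lambda^q\R^n$. Hence $\tr f(H)$ is an $O(n)$-invariant function of $J\in\Lambda^q\R^n$.
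\end{itemize}

\subsection{Invariants}
Let $R=(R_1,\dots,R_k)\in I_n^k$. In $\tr\psi_{R_1}\cdots\psi_{R_k}$ the positions form $k$ blocks of size $q$. For $\Gamma\in\G_k$, let $T_\Gamma(R)$ be the part of the above sum that comes from pairings with exactly $e_{uv}$ pairs between blocks $u$ and $v$, for all $u<v$. This expression is antisymmetric in each block, so it defines an $O(n)$-invariant $k$-linear form on $\Lambda^q\R^n$. We set
\begin{equation}\label{W}
W_\Gamma=n^{-kq/4}\sum_{R\in I_n^k}T_\Gamma(R)\,\wick{J_{R_1}\cdots J_{R_k}},\qquad W_\emptyset=1.
\end{equation}
If $T_\Gamma(R)\ne0$, then $R$ uses at most $kq/2$ indices. There are at most $Cn^{kq/2}$ such tuples, so $\|W_\Gamma\|_{L^2}\le C$.

We call $R$ a \emph{realization} of $\Gamma$ if $|R_u\cap R_v|=e_{uv}$ for all $u\neq v$ and no index lies in three of the sets. Every index used by a realization lies in exactly two sets. The number of realizations is $(1+o(1))n^{kq/2}/\prod_{u<v}e_{uv}!$. For a realization exactly one pairing contributes to the trace. Thus $T_\Gamma(R)=\tr\psi_{R_1}\cdots\psi_{R_k}=\pm1$, and $T_{\Gamma'}(R)=0$ for $\Gamma'\ne\Gamma$.

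\begin{lem}\label{linv}
Every $O(n)$-invariant $k$-linear form $B$ on $\Lambda^q\R^n$ can be written as $B=\sum_{\Gamma\in\G_k}B_\Gamma T_\Gamma$, where $B_\Gamma=B(R)/T_\Gamma(R)$ for any realization $R$ of $\Gamma$. Moreover,
$$\sum_{R\in I_n^k}|B(R)|^2\asymp n^{kq/2}\sum_{\Gamma\in\G_k}|B_\Gamma|^2.$$
\end{lem}
\begin{proof}
By the first fundamental theorem for $O(n)$ \cite{W}, an invariant multilinear form on $(\R^n)^{kq}$ is a linear combination of products of inner products, indexed by pairings. Antisymmetrize within each block. A pairing with a pair inside a block gives zero, and any other pairing gives a multiple of some $T_\Gamma$. Evaluation on a realization identifies the coefficients. Summing over realizations only gives the lower bound. The upper bound holds because each $T_\Gamma$ is bounded and is supported on at most $Cn^{kq/2}$ tuples.
\end{proof}

\subsection{Wiener chaos}
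Let $F(J)$ be smooth, with all derivatives in $L^2$. Write $\partial_R=\partial_{J_{R_1}}\cdots\partial_{J_{R_k}}$. The projection of $F$ on the $k$-th chaos satisfies \cite{Ja}
\begin{equation}\label{chaos}
\Pi_kF=\frac1{k!}\sum_{R\in I_n^k}\e[\partial_RF]\,\wick{J_{R_1}\cdots J_{R_k}},\qquad
\|\Pi_kF\|_{L^2}^2=\frac1{k!}\sum_{R\in I_n^k}|\e\partial_RF|^2.
\end{equation}
Since $\sum_{R\in I_n^k}\e|\partial_RF|^2=\sum_{l\ge k}\frac{l!}{(l-k)!}\|\Pi_lF\|_{L^2}^2$, we have
\begin{equation}\label{poinc}
\Big\|F-\sum_{l<k}\Pi_lF\Big\|_{L^2}^2\le\frac1{k!}\sum_{R\in I_n^k}\e|\partial_RF|^2.
\end{equation}

\section{The asymptotic expansion}\label{sexp}
For $\beta\in\mathbb C$ put $F_\beta=\tr e^{\beta H}$. Given $\tau\in[0,1]^k$ with $\tau_{\sigma(1)}<\dots<\tau_{\sigma(k)}$, let
$$U_R(\beta,\tau)=e^{\beta\tau_{\sigma(1)}H}\Psi_{R_{\sigma(1)}}e^{\beta(\tau_{\sigma(2)}-\tau_{\sigma(1)})H}\cdots\Psi_{R_{\sigma(k)}}e^{\beta(1-\tau_{\sigma(k)})H}.$$
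Duhamel's formula gives
\begin{equation}\label{duh}
\partial_RF_\beta=\beta^kM^{-k/2}\int_{[0,1]^k}\tr U_R(\beta,\tau)\,d\tau.
\end{equation}

\subsection{Tail of the chaos expansion}
\begin{lem}\label{ltail}
For $k\geq1$ and real $t$, we have $\|F_{it}-\sum_{l<k}\Pi_lF_{it}\|_{L^2}\le C|t|^kn^{-kq/4}$.
\end{lem}
\begin{proof}
Let $\Lambda=\sum_{S\in I_n}\Psi_S\otimes\bar\Psi_S$, a Hermitian matrix. As in \cite{FTW2},
$$\tr\Lambda^l=\sum_{R\in I_n^l}|\tr\Psi_{R_1}\cdots\Psi_{R_l}|^2$$
counts the tuples that cover every index an even number of times. This number is at most $Cn^{lq/2}$. Taking $l\ge k$ even, we find that the normalized Schatten norms satisfy $\|\Lambda\|_k\le\|\Lambda\|_l\le Cn^{q/2}$.

Fix $J$ and $\tau$. We have $|\tr U|^2=\tr(U\otimes\bar U)$, so
$$\sum_{R\in I_n^k}|\tr U_R(it,\tau)|^2=\tr(V_0\Lambda V_1\cdots\Lambda V_k),$$
where each $V_j$ is a unitary of the form $e^{isH}\otimes\overline{e^{isH}}$. By H\"older's inequality this is at most $\|\Lambda\|_k^k\le Cn^{kq/2}$. Then \eqref{duh} and the Cauchy--Schwarz inequality give $\sum_R|\partial_RF_{it}|^2\le Ct^{2k}n^{-kq/2}$. Now apply \eqref{poinc}.
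\end{proof}

\subsection{A gas of chords}
Fix $\Gamma\in\G_k$ and a realization $R$. Let $X=\bigcup_vR_v$ and
$$\epsilon_\Gamma(\tau)=\prod_{u<v}\sgn(\tau_v-\tau_u)^{e_{uv}}.$$
A \emph{chord} is a triple $c=(S,s,s')\in I_n\times[0,1]^2$, and $\nu$ is the uniform probability measure on chords. A chord \emph{separates} two times if exactly one of them lies between $s$ and $s'$. Two chords \emph{cross} if one separates the endpoints of the other.

For $x\in R_u\cap R_v$, put $\eta_x(c)=-1$ if $x\in S$ and $c$ separates $\tau_u$ and $\tau_v$, and $\eta_x(c)=1$ otherwise. Let $\eta=\prod_{x\in X}\eta_x$. Put $\zeta(c,c')=-2$ if the chords cross and their sets meet in an odd number of points, and $\zeta(c,c')=0$ otherwise. Define
$$\Xi_\Gamma(\beta,\tau)=\sum_{l\ge0}\frac{(\beta^2/2)^l}{l!}\int\prod_{a}\eta(c_a)\prod_{a<b}\big(1+\zeta(c_a,c_b)\big)\,d\nu^{\otimes l}$$
and
$$\Phi_\Gamma(\beta)=\int_{[0,1]^k}\epsilon_\Gamma(\tau)\,\Xi_\Gamma(\beta,\tau)\,d\tau.$$
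These are entire in $\beta$ and do not depend on the realization.

\begin{lem}\label{lchord}
We have $\Phi_\emptyset(\beta)=\e F_\beta$, and $|\Xi_\Gamma(it,\tau)|\le1$ for real $t$. With $\lambda_k=i^{kq/2}(n^q/M)^{k/2}/k!$,
\begin{equation}\label{proj}
\Pi_kF_\beta=n^{-kq/4}\lambda_k\,\beta^k\sum_{\Gamma\in\G_k}W_\Gamma\,\Phi_\Gamma(\beta).
\end{equation}
\end{lem}
\begin{proof}
Expand the exponentials in $U_R$. The term of degree $p$ in $H$ is $\beta^p/p!$ times an average over $p$ independent uniform times. What is averaged is the time-ordered product of the $\Psi_{R_v}$, placed at $\tau_v$, and of $p$ copies of $H$, placed at those times.

Take expectations by Wick's formula. This is justified because $\|H\|$ has all exponential moments. Only $p=2l$ contributes, and the $(2l-1)!!$ pairings contribute equally. Each pair becomes a chord with law $\nu$, carrying a copy of $\Psi_S$ at both endpoints.

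Reorder the product as $\Psi_{R_1}\cdots\Psi_{R_k}\Psi_{S_1}^2\cdots\Psi_{S_l}^2$. Exchanges among the $\Psi_{R_v}$ give the sign $\epsilon_\Gamma(\tau)$. Exchanges between them and a chord $c$ give the product of $(-1)^{|S\cap R_v|}$ over the $v$ with $\tau_v$ between the endpoints of $c$. This product equals $\eta(c)$. Exchanges between two chords give $1+\zeta$. Therefore
$$\e\tr U_R(\beta,\tau)=\epsilon_\Gamma(\tau)\,\Xi_\Gamma(\beta,\tau)\,i^{kq/2}\,T_\Gamma(R).$$
The first two assertions follow, since $U_R(it,\tau)$ is unitary.

The form $R\mapsto\e\partial_RF_\beta$ is $O(n)$-invariant. By \eqref{duh}, its coefficients in Lemma \ref{linv} are $\beta^kM^{-k/2}i^{kq/2}\Phi_\Gamma(\beta)$. Substituting them in \eqref{chaos} gives \eqref{proj}.
\end{proof}

Let $\varphi(c_1,\dots,c_l)$ be the sum of $\prod_{ab\in G}\zeta(c_a,c_b)$ over the connected simple graphs $G$ on $\{1,\dots,l\}$, with $\varphi=1$ for $l=1$. Put
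$$b_{\Gamma,l}(\tau)=\frac1{l!}\int\prod_a\eta(c_a)\;\varphi(c_1,\dots,c_l)\,d\nu^{\otimes l}.$$

\begin{lem}\label{lcluster}
There is $C_0$, depending only on $q$, such that $|b_{\Gamma,l}|\le(C_0/n)^{l-1}$ for all $l\geq1$. For $|\beta|^2<n/C_0$,
\begin{equation}\label{exp}
\Xi_\Gamma(\beta,\tau)=\exp\sum_{l\ge1}b_{\Gamma,l}(\tau)(\beta^2/2)^l.
\end{equation}
Each $b_{\Gamma,l}$ has an asymptotic expansion in powers of $1/n$, with bounded coefficients and uniformly in $\tau$. Also $b_{\Gamma,1}=1+O(1/n)$.
\end{lem}
\begin{proof}
Expand $\prod(1+\zeta)$ as a sum over graphs and group the vertices by components. This gives \eqref{exp} as an identity of formal power series.

Penrose's identity \cite{P} states that
$$\varphi=\sum_T\prod_{ab\in T}\zeta(c_a,c_b)\prod_{ab\in E_T}\big(1+\zeta(c_a,c_b)\big),$$
where $T$ runs over the trees on $\{1,\dots,l\}$ and $E_T$ is a set of pairs determined by $T$. In our case $|1+\zeta|=1$. A uniform $q$-set meets a given one with probability at most $q^2/n$, so $\int|\zeta(c,c')|\,d\nu(c')\le2q^2/n$. Integrating over the leaves of each tree in turn gives
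$$|b_{\Gamma,l}|\le\frac{l^{l-2}}{l!}\Big(\frac{2q^2}n\Big)^{l-1}\le\Big(\frac{2eq^2}n\Big)^{l-1}.$$
Hence \eqref{exp} holds analytically in the stated disc.

Next, group the tuples $(S_1,\dots,S_l)$ into orbits under the permutations that fix $X$ pointwise. The number of orbits is independent of $n$. The integrand depends only on the orbit and the times, and the size of each orbit is a polynomial in $n$. So $M^lb_{\Gamma,l}$ is a polynomial in $n$ whose coefficients are bounded functions of $\tau$. This gives the expansion. Finally, $\eta(c)=1$ unless $S$ meets $X$, which has probability $O(1/n)$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
\begin{proof}
We first show that there are polynomials $Q_{\Gamma,j}$, independent of $n$, such that for all real $t$
\begin{equation}\label{unif}
\Big|\lambda_k\Phi_\Gamma(it)-e^{-t^2/2}\sum_{j<A}n^{-j}Q_{\Gamma,j}(t)\Big|\le C(1+|t|)^{8A}n^{-A}.
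\end{equation}

Suppose $|t|\le n^{1/8}$, and let $\delta=(1+t^2)^2/n=O(n^{-1/2})$. In \eqref{exp}, the terms with $l>A$ sum to $O(\delta^A)$. Expanding the other coefficients in $1/n$ gives
$$\Xi_\Gamma(it,\tau)=\exp\Big(-\frac{t^2}2+\sum_{1\le j<A}n^{-j}u_j(t^2;\tau)+O(\delta^A)\Big).$$
Here $u_j$ is a polynomial of degree at most $j+1$ with bounded coefficients, so its term is $O(\delta^j)$. Expand the exponential of the small terms and integrate against $\epsilon_\Gamma(\tau)\,d\tau$. Then multiply by $\lambda_k$, which is a convergent power series in $1/n$. This defines the $Q_{\Gamma,j}$, with $Q_{\Gamma,0}$ constant, and gives \eqref{unif} with error $O(\delta^A)$.

Suppose $|t|>n^{1/8}$. Then the left side of \eqref{unif} is bounded, by Lemma \ref{lchord}, and $|t|^{8A}n^{-A}\ge1$. So \eqref{unif} holds in this range too.

The Hermite polynomials $h_p$ satisfy $\int e^{itx}h_p(x)\,d\gamma=(it)^pe^{-t^2/2}$. We may therefore define polynomials $P_{\Gamma,j}$ by
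$$\int e^{itx}P_{\Gamma,j}(x)\,d\gamma=(it)^kQ_{\Gamma,j}(t)e^{-t^2/2}.$$
In particular, $P_{\Gamma,0}$ is a multiple of $h_k$.

Take $K=\lceil4A/q\rceil$. Use Lemma \ref{ltail} for the chaoses of order at least $K$, and \eqref{proj} and \eqref{unif} for the others. The terms with $kq/4+j\ge A$ are $O(n^{-A})$ in $L^2$, uniformly in $t$, and can be dropped. This proves the estimate for $f(x)=e^{itx}$, with $r=8A+K$. Minkowski's inequality extends it to every $f$ with $\|f\|_r<\infty$.

Finally, $W_\Gamma$ is real, and $\Ln(f)$ is real for real $f$. So we may replace each $P_{\Gamma,j}$ by its real part.
\end{proof}

\section{Joint law of the fluctuation parameters}
\begin{proof}[Proof of Theorem \ref{t2}]
Take graphs $\Gamma^1,\dots,\Gamma^p$, and let $\Gamma^*$ be their disjoint union, with $K$ vertices. By the diagram formula for Wick products \cite{Ja},
\begin{equation}\label{mom}
\e\prod_aW_{\Gamma^a}=n^{-Kq/4}\sum_\omega\ \sum_{R:\,R_u=R_{\omega(u)}}\ \prod_aT_{\Gamma^a}(R|_{\Gamma^a}).
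\end{equation}
Here $\omega$ runs over the pairings of the vertices of $\Gamma^*$ with no pair inside one $\Gamma^a$.

Consider a nonzero term and an index $x\in R_u$, with $u$ in $\Gamma^a$. Then $x\in R_v$ for another vertex $v$ of $\Gamma^a$. It also lies in $R_{\omega(u)}$ and $R_{\omega(v)}$, and these two vertices are outside $\Gamma^a$. So every index used lies in at least four sets, and at most $Kq/4$ indices are used. Tuples that use fewer contribute $O(1/n)$.

In the remaining tuples, every index lies in exactly four sets, attached to vertices $u,v,\omega(u),\omega(v)$. The last two must then belong to the same $\Gamma^b$. It follows that each $R|_{\Gamma^a}$ is a realization, and that $\omega$ preserves edge multiplicities. Hence $\omega$ pairs the connected components of $\Gamma^*$ and maps each one isomorphically onto its partner. Different pairs of components use disjoint indices.

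On a realization, $T_{\Gamma^a}$ is the product of the corresponding signs for the components, since $\psi_S$ and $\psi_{S'}$ commute when $S\cap S'=\emptyset$. The number of tuples also factors asymptotically over the pairs of components. Thus \eqref{mom} converges to
$$\sum\ \prod_{\{\Gamma,\Gamma'\}}c(\Gamma,\Gamma'),\qquad c(\Gamma,\Gamma')=\lim_{n\to\infty}\e W_\Gamma W_{\Gamma'},$$
where the sum is over the pairings of the components with no pair inside one $\Gamma^a$. This is the diagram formula for Wick products of a Gaussian family $(Z_\Gamma)$ with covariance $c$. So all mixed moments converge as claimed.

The same computation shows that $c(\Gamma,\Gamma')=0$ for non-isomorphic graphs. For $\Gamma'=\Gamma$, an automorphism $\sigma$ contributes $\chi(\sigma)/\prod e_{uv}!$, because $\chi(\sigma)$ is the sign obtained by reordering the $\psi_{R_u}$.

Gaussian laws are determined by their moments, so the $W_\Gamma$ with $\Gamma$ connected converge jointly in law. For a general $\Gamma$, write $\wick{Z_{\Gamma_1}\cdots Z_{\Gamma_s}}=\mathcal P(Z_{\Gamma_1},\dots,Z_{\Gamma_s})$ with a polynomial $\mathcal P$. Convergence of the mixed moments gives $W_\Gamma-\mathcal P(W_{\Gamma_1},\dots,W_{\Gamma_s})\to0$ in $L^2$. This completes the proof.
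\end{proof}

\section{Size of the collective modes}
From now on $4$ divides $q$. We call a graph \emph{even} if all its multiplicities are even, so that $\epsilon_\Gamma=1$. For every $k\ge2$ the set $\G_k$ contains an even graph, the cycle with all multiplicities $q/2$; for $k=2$ this means $q$ parallel edges. It is the only element of $\G_k$ when $k=2$ or $3$.

\subsection{Amplitudes}
Define real numbers $w_{\Gamma,j}(n)$ by the power series identity
\begin{equation}\label{ratio}
\Phi_\Gamma(\beta)=\Phi_\emptyset(\beta)\sum_{j\ge0}w_{\Gamma,j}(n)\,(\beta^2/n)^j.
\end{equation}
Put $\theta_{uv}=|\tau_u-\tau_v|(1-|\tau_u-\tau_v|)$. We write $\e_\tau$ for the average over independent uniform times.

\begin{lem}\label{lamp}
The limits $w_{\Gamma,j}=\lim_nw_{\Gamma,j}(n)$ exist. As formal power series in $z$,
\begin{equation}\label{amp}
w_\Gamma(z):=\sum_jw_{\Gamma,j}z^j=\e_\tau\Big[\epsilon_\Gamma(\tau)\exp\sum_{u<v}e_{uv}\,g(z;\tau_u,\tau_v)\Big].
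\end{equation}
Here $g$ does not depend on $\Gamma$, its coefficients are bounded symmetric functions of the two times, and $g(z;\tau_u,\tau_v)=-2q\,\theta_{uv}z+O(z^2)$.
\end{lem}
\begin{proof}
Fix $l$ and put $\rho_x=\prod_{a\le l}\eta_x(c_a)$. Then
$$b_{\Gamma,l}-b_{\emptyset,l}=\frac1{l!}\int\Big(\prod_{x\in X}\rho_x-1\Big)\varphi\,d\nu^{\otimes l}.$$
The function $\varphi$ vanishes unless the intersection graph of $S_1,\dots,S_l$ is connected. This event has probability $O(n^{1-l})$ and is invariant under permutations of the indices. Conditionally on it, $\bigcup S_a$ meets $X$ with probability $O(n^{-1})$, and contains two points of $X$ with probability $O(n^{-2})$.

We have $\rho_x=1$ for $x\notin\bigcup S_a$. So we may replace $\prod\rho_x-1$ by $\sum_x(\rho_x-1)$, with an error $O(n^{-l-1})$. For $x\in R_u\cap R_v$, the quantity
$$\frac{n^l}{l!}\int(\rho_x-1)\varphi\,d\nu^{\otimes l}$$
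is bounded. It is rational in $n$, as in the proof of Lemma \ref{lcluster}, and it depends on $\Gamma$ and $\tau$ only through $\tau_u$ and $\tau_v$. It therefore converges to some $g_l(\tau_u,\tau_v)$, and
$$n^l(b_{\Gamma,l}-b_{\emptyset,l})\to\sum_{u<v}e_{uv}\,g_l(\tau_u,\tau_v)$$
boundedly. By \eqref{exp}, this proves \eqref{amp} with $g=\sum_lg_l\,(z/2)^l$.

A chord contains $x$ with probability $q/n$, and independently it separates $\tau_u$ and $\tau_v$ with probability $2\theta_{uv}$. Hence $g_1=-4q\theta_{uv}$.
\end{proof}

\subsection{Orders of vanishing}
We say that $(k,j)$ is \emph{attained} if some linear combination of the series $w_\Gamma$, $\Gamma\in\G_k$, vanishes to order exactly $j$ at $z=0$. Even graphs show that $(k,0)$ is attained for all $k\ge2$. By \eqref{amp}, the amplitude of a disjoint union is the product of the amplitudes. So if $(k,j)$ and $(k',j')$ are attained, then so is $(k+k',j+j')$.

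\begin{lem}\label{lorder}
Let $D_4=\max(2,q/4-1)$ and $D_5=\max(2,\lfloor(q-4)/8\rfloor)$. For $k\in\{4,5\}$ and $0\le j\le D_k$, the pair $(k,j)$ is attained.
\end{lem}
\begin{proof}
It is enough to show that the vectors $(w_{\Gamma,0},\dots,w_{\Gamma,D_k})$, $\Gamma\in\G_k$, span $\R^{D_k+1}$. If they do not, there are $j\le D_k$ and a relation
\begin{equation}\label{rel}
\sum_{i\le j}c_iw_{\Gamma,i}=0\quad\text{for all }\Gamma\in\G_k,\qquad c_j\ne0.
\end{equation}
We introduce a family of test graphs and then exclude each value of $j$.

Consider the three matchings $\mathsf A=\{12,34\}$, $\mathsf B=\{13,24\}$ and $\mathsf C=\{14,23\}$. Let $q_4=q$ and $q_5=q/2$. For $a+b+c=q_k$, let $\Gamma(a,b,c)$ have multiplicities $a,b,c$ on $\mathsf A,\mathsf B,\mathsf C$. When $k=5$, add $q/2$ further edges on each of $15$, $25$ and $34$. Then $\Gamma(a,b,c)\in\G_k$. The added multiplicities are even, so they do not affect $\epsilon_\Gamma$.

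View the times as points on a circle of length one. Exactly one of the three matchings consists of two crossing chords, each with probability $1/3$. If $a$ and $b$ are odd, then $c$ is even and $\epsilon_\Gamma$ equals
$$\epsilon=\begin{cases}-1,&\text{if $\mathsf C$ crosses},\\ 1,&\text{otherwise}.\end{cases}$$
Indeed, $\epsilon_\Gamma$ is unchanged by rotating the circle. When $\tau_1$ is the smallest of the four times, it equals $\sgn(\tau_4-\tau_2)\sgn(\tau_4-\tau_3)$.

Let $\Theta_{\mathsf A}=\theta_{12}+\theta_{34}$, and define $\Theta_{\mathsf B}$ and $\Theta_{\mathsf C}$ in the same way. Let $x_1,\dots,x_4$ be the lengths of the consecutive arcs cut out by $\tau_1,\dots,\tau_4$, starting from $\tau_1$. They are exchangeable and independent of the cyclic order. Put
$$h=(x_1+x_3)(x_2+x_4),\qquad \xi=2x_1x_3,\qquad \xi'=2x_2x_4.$$
Since $\sum x_i=1$, a direct calculation shows that $\Theta=h+\xi+\xi'$ for the crossing matching, and that the other two values are $h+\xi$ and $h+\xi'$. The variables $\xi$ and $\xi'$ are exchangeable and almost surely positive.

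{\bf Case 1:} $j=0$. An even graph has $w_{\Gamma,0}=1$, which contradicts \eqref{rel}.

{\bf Case 2:} $j=1$. Since $\e_\tau\theta_{uv}=1/6$, every even graph has $w_{\Gamma,1}=\bar w:=-kq^2/6$. So $c_0=-c_1\bar w$, and \eqref{rel} says that $w_{\Gamma,1}=\bar w\,w_{\Gamma,0}$ for all $\Gamma$.

For $\Gamma=\Gamma(1,q_k-1,0)$, formula \eqref{amp} gives
$$w_{\Gamma,1}-\bar w\,w_{\Gamma,0}=-2q\sum_{u<v}e_{uv}\cov(\epsilon,\theta_{uv}).$$
The covariance vanishes for edges at vertex $5$. By symmetry it takes one common value on the four edges of $\mathsf A\cup\mathsf B$. The conditional mean of $\Theta_{\mathsf A}$ is $\e_\tau(h+\xi)$ when $\mathsf B$ or $\mathsf C$ crosses, and is strictly larger when $\mathsf A$ crosses. Hence $\cov(\epsilon,\Theta_{\mathsf A})>0$, and the common value is positive. The graph has no edges on $\mathsf C$, so the sum is nonzero. This is a contradiction.

{\bf Case 3:} $j=2$. The variables $\theta_{uv}$ are pairwise independent, because each is a function of $\tau_u-\tau_v$ modulo $1$. For an even graph, \eqref{amp} therefore gives
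$$w_{\Gamma,2}=\kappa+2q^2\var(\theta_{12})\sum_{u<v}e_{uv}^2,$$
with $\kappa$ depending only on $k$ and $q$. The coefficients $w_{\Gamma,0}$ and $w_{\Gamma,1}$ are the same for all even graphs.

Compare the $k$-cycle with the disjoint union of the $2$-cycle and the $(k-2)$-cycle. Their values of $\sum e_{uv}^2$ are $q^2$ and $2q^2$ for $k=4$, and $5q^2/4$ and $7q^2/4$ for $k=5$. Subtracting the two instances of \eqref{rel} gives $c_2=0$, a contradiction.

{\bf Case 4:} $j\ge3$. Now $j\le D_k$ implies $4j+2\le q_k$. Let $d\in\{0,1\}$ have the parity of $j$, and consider
$$\Gamma_s=\Gamma(d+2s,\ d+2s,\ q_k-2d-4s),\qquad s=0,\dots,j.$$
All these graphs have the sign function $\epsilon^d$. By \eqref{amp}, $w_{\Gamma_s,i}$ is a polynomial in $s$ of degree at most $i$. Its coefficient of $s^i$ is
$$\frac{(-4q)^i}{i!}\,\e_\tau[\epsilon^dY^i],\qquad Y=\Theta_{\mathsf A}+\Theta_{\mathsf B}-2\Theta_{\mathsf C}.$$
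The left side of \eqref{rel} is thus a polynomial in $s$ of degree at most $j$ with $j+1$ zeros. It follows that $\e_\tau[\epsilon^dY^j]=0$.

When $\mathsf C$ crosses, $Y=-(\xi+\xi')\neq0$. So the expectation is positive for even $j$. When $\mathsf A$ or $\mathsf B$ crosses, $Y$ has the law of $2\xi-\xi'$. For odd $j$ we obtain
$$\e_\tau[\epsilon Y^j]=\frac13\e_\tau(\xi+\xi')^j+\frac13\e_\tau\big[(2\xi-\xi')^j+(2\xi'-\xi)^j\big].$$
The bracket is positive, because $(2\xi-\xi')+(2\xi'-\xi)>0$ and $j$ is odd. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
\begin{proof}
Fix $m\ge2$. For a real polynomial $P$ of degree at most $m$, put
$$y_i=n^{(m-i)/2}\,\e\Ln(P^{(i)}),$$
so that $y_i=0$ for $i>m$. The map $P\mapsto(y_0,\dots,y_m)$ is triangular with nonzero diagonal, and hence bijective. The polynomial is monic of degree $m$ exactly when $y_m=m!$.

Apply $P(\partial_\beta)$ at $\beta=0$ to \eqref{proj}. This turns $F_\beta$ into $\Ln(P)$, and $\beta^i\Phi_\emptyset(\beta)$ into $\e\Ln(P^{(i)})$. Using \eqref{ratio}, we get
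$$\Pi_k\Ln(P)=n^{-kq/4+(k-m)/2}\lambda_k\sum_{\Gamma\in\G_k}W_\Gamma\sum_jw_{\Gamma,j}(n)\,y_{k+2j}.$$
The coefficients of the form $\e\partial_R\Ln(P)$ in Lemma \ref{linv} are $k!\,n^{-kq/4}$ times the coefficients of the $W_\Gamma$ displayed here. Also $|\lambda_k|\asymp1$. So \eqref{chaos} and Lemma \ref{linv} give, uniformly in $P$,
\begin{equation}\label{varform}
\var\Ln(P)\asymp n^{-m}\sum_{k=2}^mn^{-k(q-2)/2}\mathcal Q_{k,n}(y),
\end{equation}
where
$$\mathcal Q_{k,n}(y)=\sum_{\Gamma\in\G_k}\Big(\sum_jw_{\Gamma,j}(n)\,y_{k+2j}\Big)^2.$$
By Lemma \ref{lamp}, each quadratic form $\mathcal Q_{k,n}$ converges to a form $\mathcal Q_k$. It involves only coordinates of the parity of $k$. When minimizing, we may therefore set to zero all coordinates whose parity differs from that of $m$.

\emph{Upper bounds.} For $m=2,3$, the choice $y_m=m!$, with all other coordinates zero, gives $\sigma_m^2\le Cn^{-mq/2}$.

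For $m\ge4$, let $k_0\in\{2,3\}$ have the parity of $m$. The set $\G_{k_0}$ has a single element $\Gamma$, and $w_{\Gamma,0}(n)=1$. Take
$$y_m=m!,\qquad y_{k_0}=-m!\,w_{\Gamma,(m-k_0)/2}(n),$$
and set the other coordinates to zero. Then $y$ is bounded and $\mathcal Q_{k_0,n}(y)=0$. By \eqref{varform},
$$\sigma_m^2\le Cn^{-m-(k_0+2)(q-2)/2}=Cn^{-a_m}.$$

\emph{Lower bounds.} Suppose that $K$ has the following property: every $i$ with $2\le i\le m$ and $i\equiv m\pmod2$ can be written as $i=k+2j$, with $k\le K$ and $(k,j)$ attained. We claim that
\begin{equation}\label{low}
\sigma_m^2\ge c\,n^{-m-K(q-2)/2}.
\end{equation}

Assume that $\mathcal Q_k(y)=0$ for all $k\le K$. For each such $i$, a linear combination of the forms $\sum_jw_{\Gamma,j}y_{k+2j}$ then expresses $y_i$ in terms of $y_{i+2},y_{i+4},\dots$. Descending from $i=m$, we find that all these $y_i$ vanish. So $\sum_{k\le K}\mathcal Q_k$ is positive definite in these coordinates. The same holds for $\sum_{k\le K}\mathcal Q_{k,n}$, uniformly for large $n$. Since $y_m=m!$, \eqref{low} follows from \eqref{varform}.

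It remains to choose $K$. The indices $i\le K$ are always covered by the pairs $(i,0)$. For $m=2,3$, take $K=m$.

Let $4\le m\le\max(9,q/4+4)$. Take $K=4$ if $m$ is even and $K=5$ if $m$ is odd. Then $(m-K)/2\le D_K$, so Lemma \ref{lorder} covers the remaining indices. The exponent in \eqref{low} equals $a_m$, which proves (1).

For general $m\ge4$, let $s=\lceil m/(4+2D_4)\rceil$. Take $K=4s$ if $m$ is even and $K=4s+3$ if $m$ is odd. By Lemma \ref{lorder} and multiplicativity, $(K,j)$ is attained for all $j\le sD_4$. Moreover, $K+2sD_4\ge m$, so \eqref{low} applies. Since $K\le2m/(2+D_4)+7$ and $2+D_4=\max(4,q/4+1)$, we have
$$m+\frac{K(q-2)}2\le\Big(1+\frac{q-2}{2+D_4}\Big)m+\frac72(q-2)\le\alpha_qm+4q.$$
This proves (2).
\end{proof}

\end{document}
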